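# The adsorption transition of planar loop-erased random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We weight loop-erased random walk in the discrete half-plane by $e^\beta$ for each edge that it uses along one side of the boundary, and we determine the critical behavior of the resulting adsorption transition. The transition is continuous, with free energy asymptotic to a constant times $(\beta-\beta_c)|\log(\beta-\beta_c)|^{-1/3}$. At the critical point, the walk follows an attractive segment of length $n$ up to a uniformly distributed point, and makes of order $n(\log n)^{-1/3}$ contacts. The proof uses Fomin's formula and an FKG inequality, and needs no small parameter.

## 1. Introduction

This article concerns the boundary visits of planar loop-erased random walk (LERW). Building on work of Fomin [Fo] and of Kenyon and Wilson [KW], Karrila, Kytölä and Peltola [KKP] computed the probability of any fixed number of such visits and found its scaling limit. We consider the sum of these probabilities over all numbers and positions of the visits. This sum is the partition function of a polymer near an attractive wall. It has a boundary phase transition, for which we obtain exact asymptotics on both sides of the critical point and at the critical point.

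### 1.1. Boundary visits and adsorption

Let $\mathbb H=\mathbb Z\times\{1,2,\dots\}$. Let $\gamma$ be the loop-erasure of simple random walk started at $(1,1)$ and conditioned to stay in $\mathbb H$ forever. We say that $\gamma$ has a *contact* at $x\ge1$ if it uses the edge from $(x,1)$ to $(x+1,1)$. Let $N$ be the total number of contacts, $N_n$ the number in $[1,n]$, and $\hat x_n$ the last contact in $[1,n]$ (zero if there is none). For $\beta\geq 0$, set
$$Z_n(\beta)=\mathsf E[e^{\beta N_n}],\qquad d\mathsf P_{n,\beta}=\frac{e^{\beta N_n}}{Z_n(\beta)}\,d\mathsf P,\qquad f(\beta)=\lim_{n\to\infty}\frac1n\log Z_n(\beta).$$

**Theorem** (Theorems 5.3–5.5). *There are constants $\beta_c,c_1,c_2\in(0,\infty)$ with the following properties.*

**(a)** *The free energy $f$ vanishes on $[0,\beta_c]$, and*
$$f(\beta)\sim c_1\,\frac{\beta-\beta_c}{|\log(\beta-\beta_c)|^{1/3}}\qquad\text{as }\beta\downarrow\beta_c .$$

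**(b)** *The exponential moments of $N$ are finite for $\beta<\beta_c$, and*
$$\mathsf E[e^{\beta N}]\sim \frac{c_2}{(\beta_c-\beta)\,|\log(\beta_c-\beta)|^{1/3}}\qquad\text{as }\beta\uparrow\beta_c .$$

**(c)** *We have $Z_n(\beta_c)\sim c_1c_2\,n(\log n)^{-2/3}$. Under $\mathsf P_{n,\beta_c}$,*
$$\Big(\frac{N_n}{c_1n(\log n)^{-1/3}},\ \frac{\hat x_n}{n}\Big)\longrightarrow(U,U)\quad\text{in law},$$
*where $U$ is uniform on $[0,1]$. The part of $\gamma$ up to $\hat x_n$ has height $o(n)$ in probability.*

By convexity, the one-sided derivatives of $f$ are asymptotic to $c_1|\log(\beta-\beta_c)|^{-1/3}$. Thus the density of contacts vanishes continuously at $\beta_c$. We do not obtain closed forms for $\beta_c$, $c_1$ or $c_2$.

Let us compare the theorem with earlier work.

The results of [KKP] have been extended to curves conditioned on boundary visits [Ka] and to higher fusions of branches [KLPR]. The corresponding SLE quantities are studied in [JJK, FZ]. All of these works fix the number of marked points. The boundary visit exponent in [KKP] is $3$, and treating the gaps between visits as independent with that exponent would predict a first order transition. The theorem shows that this prediction fails.

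Sharp results on adsorption are classical for directed models, which have a renewal structure [Fi, Gi]. For self-avoiding walk, the existence of a transition is due to [HTW], and its location on the hexagonal lattice to [BB+]. For two-sided prudent walks, the generating function and a conjecture for its singularity are given in [BI]. We are not aware of an earlier determination of the singularity of the adsorption free energy for a lattice curve whose scaling limit is an SLE.

The following two comparisons are heuristic and are not used in the proofs. Kafri, Mukamel and Peliti [KMP] argued that the interaction between a large loop and the rest of a polymer can change the order of a transition. Here a large excursion of length $r$ from an adsorbed path has bare weight $r^{-2}$. Independent excursions with this weight would give the exponent $1$ in (a), and the interaction changes it to $1/3$. Also, the predictions of Dubail, Jacobsen and Saleur [DJS] for anisotropic boundary transitions give a contact set of dimension $2-\kappa/2$ when only the curve is attracted. Extrapolating them to $\kappa=2$ suggests that LERW is the marginal case.

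### 1.2. Steps of the proof

We write $e^\beta=1+t$, expand in $t$, and cut $\gamma$ at the marked contacts. This gives a chain of mutually avoiding loop-erased pieces, as in the reduction of boundary visits to connectivity events in [KKP].

An FKG inequality and Fomin's formula show that critical chains rarely have large pieces (Lemmas 3.1 and 3.6). The counting argument is in the spirit of Kesten's inequality for irreducible bridges [Ke]. This estimate takes the place of a small parameter.

Let $E_s$ be the probability that a walk started next to a long critical chain avoids it up to scale $s$, and put $v=\log s$. We show that a piece of length $r$ has effective weight $r^{-2}E_r^2$. The mean length of a piece, truncated at $s$, is then proportional to $M=\int^vE^2$. Pieces of size $s$ occur within distance $s$ at rate $M'/M$. By Fomin's formula they stop the walk at exactly the same rate. Hence $E\propto1/M$ and $M'\propto M^{-2}$, so $M\propto v^{1/3}$. A similar self-consistent equation underlies Lawler's exponent $1/3$ for LERW in four dimensions [La].

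### 1.3. Organization and notation

Section 2 contains the tools, and Section 3 the a priori estimates for chains. Section 4 identifies the exponent. Section 5 proves the main results.

We write $\ell(s)=\log(e+s)$ and $\theta(r,g)=\min(1,r^2/g^2)$, with $\theta(r,0)=1$. The constants $C$, including those in exponents, may change from line to line. They and the constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are absolute unless indicated otherwise.

## 2. Monotonicity of loop-erased random walk

We first recall standard facts, for which we refer to [LL, Chapters 6, 8 and 9]. We then prove the correlation inequality used throughout.

### 2.1. Random walk estimates

An integer $x$ also denotes the vertex $(x,1)$, and we call the set of these vertices the *row*. A walk in $\mathbb H$ with $j$ steps has weight $4^{-j}$. Let $G_A(z,z')$ be the total weight of walks from $z$ to $z'$ in $\mathbb H\setminus A$, and let $G=G_\emptyset$. Then
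$$G(z,x)\asymp\frac{\operatorname{Im}z}{|z-(x,0)|^2},\qquad k(x):=\tfrac14G(0,x)=\frac{1+O(1/x)}{\pi x^2}\quad(x\to\infty).\tag{2.1}$$

*The walk from $a$ to $b$* is sampled with probability proportional to its weight. *The walk from $z$ to $\infty$* is the Doob transform by $\operatorname{Im}z$. Let $h_A(z)$ be $\operatorname{Im}z$ times the probability that it avoids $A$. For finite $A$, this function is harmonic off $A$, and $h_A(z)=\lim_{b\to\pm\infty}G_A(z,b)/G(0,b)$. Statements with an endpoint at infinity are obtained through this limit.

Let $Q(a,\rho)=\{z\in\mathbb H:|\operatorname{Re}z-a|\le\rho,\ \operatorname{Im}z\le\rho\}$. We use the boundary Harnack estimate for a flat boundary: if $g\ge0$ is harmonic on $Q(a,R)$ and vanishes on $\mathbb Z\times\{0\}$, then $g(z)=g(a)\operatorname{Im}z\,(1+O(\rho/R))$ on $Q(a,\rho)$, for $1\le\rho\le R/2$.

**Lemma 2.1.** *Let $\rho\geq1$, and let $\lambda$ exceed an absolute constant $\lambda_0$.*

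1. *The walk from $a$ to $b\ge a$ leaves $Q(a,\rho)$ with probability $\lesssim\theta(b-a+1,\rho)$.*
2. *If $c<a\le b$, it hits $Q(c,\rho)$ with probability $\lesssim\theta(\rho,a-c)$.*
3. *If $A\subset Q(a,\rho)$ and $A'\cup\{b\}$ is disjoint from $Q(a,\lambda^2\rho)$, then $G_{A\cup A'}(a,b)\le(1+C/\lambda)\,h_A(a)\,G_{A'}(a,b)$.*

*Proof.* For (1), assume $\rho\ge2(b-a+1)$ and stop at the exit point $z$. There $G(z,b)\lesssim\rho^{-2}\operatorname{Im}z$, and the height is a martingale.

For (2), assume $\rho\le(a-c)/2$ and stop at the entrance point $z$. There $G(z,b)\lesssim\operatorname{Im}z/(b-c)^2$ and $\operatorname{Im}z\lesssim\rho^2G(z,c)$. The walks in question thus have weight $\lesssim\rho^2G(a,c)/(b-c)^2$.

For (3), stop at the exit point $z$ of $Q(a,\lambda\rho)$. The Harnack estimate gives $G_{A'}(z,b)\le(1+C/\lambda)G_{A'}(a,b)\operatorname{Im}z$. The argument for (2) gives $\operatorname{Im}z\le(1+C/\lambda^2)h_A(z)$. Harmonicity of $h_A$ finishes the proof. ∎

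### 2.2. Loop-erased weights and Fomin's formula

Let $W(\gamma)$ be the total weight of walks with loop-erasure $\gamma$. It equals $4^{-|\gamma|}$ times the exponential of the loop measure of the loops in $\mathbb H$ that meet $\gamma$. In particular, it is invariant under reversal. Define
$$I(A,A')=\mathbf 1\{A\cap A'=\emptyset\}\exp\big(-\text{measure of the loops meeting both $A$ and $A'$}\big).$$
In $\mathbb H\setminus A$, the weight of $\gamma$ becomes $W(\gamma)I(\gamma,A)$. The function $I$ decreases under inclusion, and $I(A\cup A',A'')\ge I(A,A'')I(A',A'')$. Hence $1-I$ is subadditive in each argument.

Let $\mathsf P^A_{a,b}$ be the law proportional to $W(\gamma)I(\gamma,A)$ on self-avoiding paths from $a$ to $b$. We call $\mathsf P_{a,b}=\mathsf P^\emptyset_{a,b}$ the *free* law, and $b-a+1$ the *length* of the path.

Fomin's formula [Fo] states that, for $a\le b<a'\le b'$,
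$$\sum_{\gamma:a\to b}W(\gamma)I(\gamma,A)\,G_{A\cup\gamma}(a',b')=G_A(a,b)G_A(a',b')-G_A(a,a')G_A(b,b').\tag{2.2}$$
For independent free paths $\gamma,\gamma'$ of lengths $r,r'$, separated by the gap $g=a'-b-1$, it gives
$$\mathsf E[1-I(\gamma,\gamma')]=\frac{G(a,a')G(b,b')}{G(a,b)G(a',b')}\lesssim\theta(r,g)\,\theta(r',g).\tag{2.3}$$
This is also the probability that the walk from $a'$ to $b'$ hits $\gamma$.

### 2.3. The FKG inequality

Extend a self-avoiding path $\gamma$ from $a$ to $b$ by vertical edges to $(a,0)$ and $(b,0)$. Let $D(\gamma)$ be the closed region enclosed by this curve and the real axis. Write $\gamma\preceq\gamma'$ if $D(\gamma)\subset D(\gamma')$.

**Proposition 2.2.** *Under $\mathsf P^A_{a,b}$, bounded increasing functions have nonnegative covariance. Moreover, whenever the laws are defined, $\mathsf P^A_{a,b}$ increases stochastically when $b$ increases or $a$ decreases.*

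*Proof.* By exhaustion we may work in a finite domain. Wilson's algorithm [Wi], applied to the walk conditioned to reach a given root, produces a random tree in which every branch is a LERW to the root. Two branches are disjoint until they merge.

Take the root $a$ and let $b<b'$. Up to the merging point, the extended branch from $b$ does not meet the branch $\gamma'$ from $b'$. It starts in $D(\gamma')$ and hence stays there. This proves monotonicity in $b$, and the case of $a$ is symmetric.

For the first claim, we follow the martingale proof of Harris's inequality. Reveal $\gamma$ one step at a time. Given an initial part $\eta$ and the next vertex $z$, the remainder is a LERW from $z$ to $b$ in the complement of $A\cup\eta$. Realize these remainders, for all possible $z$, in one tree rooted at $b$.

Two of the resulting paths separate at the tip of $\eta$, stay disjoint, and then merge for good. They are therefore comparable, and their order is determined by the cyclic order of the edges at the tip. Thus the conditional mean of an increasing function is monotone in the next step, for a total order on steps that does not depend on the function. By Chebyshev's sum inequality, the martingale increments of two increasing functions have nonnegative conditional covariance. Sum over the steps. ∎

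Call a set *outer* for $[a,b]$ if each of its components contains a row vertex outside $[a,b]$. The following functions of $\gamma$ are decreasing.

* The indicator that $\gamma$ uses a given row edge between $a$ and $b$. Indeed, if $\gamma'$ uses it, the vertical segment below its midpoint separates $a$ from $b$ in $D(\gamma')$.
* For outer $A$, the indicator that $\gamma$ avoids $A$, and $I(\gamma,A)$. Indeed, if $\gamma'$ avoids $A$, then $A$ lies outside $D(\gamma')$. Every loop meeting both $A$ and some $\gamma\preceq\gamma'$ then meets $\gamma'$. The same argument applies to $I(\gamma,A\cup A')/I(\gamma,A')$ for any $A'$.
* $G_{\gamma\cup A}(c,z)$ and $h_{\gamma\cup A}(c)$, for any $A$ and $c\notin[a,b]$, since a walk from $c$ is outer.

In particular, for outer sets $A,A'$,
$$G_{A\cup A'}(a,b)\,G(a,b)\ge G_A(a,b)\,G_{A'}(a,b).\tag{2.4}$$

A random path is *dominated* if its density with respect to the free law is decreasing. For such a path, means of increasing functions are at most their free means. If $g\ge0$ and the event $F$ are both decreasing, then also
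$$\mathsf E[g]\le\mathsf E[g\mathbf 1_F]\,/\,\mathsf P_{a,b}[F].\tag{2.5}$$

## 3. Chains of loop-erased pieces

In this section we define the critical point. We then show that escape probabilities from critical chains vary slowly, and that large pieces are rare.

### 3.1. Generating functions

A *chain* $B$ is a self-avoiding path from $a$ to $b\ge a$ on which some of the row edges between $a$ and $b$ are marked. By planarity, the marked edges are traversed from left to right and in order. They cut $B$ into $\#B$ *pieces*. The *base* of $B$ is $[a,b]$, its length is $|B|=b-a+1$, and its *pattern* is the sequence of lengths of its pieces.

Chains are counted up to translation, and the empty chain is allowed. In a concatenation $B\oplus B'$ the bases are adjacent and the joining edge is marked.

For $t>0$, set $w(\emptyset)=1$ and $w(B)=t^{\#B}W(B)/4$ otherwise. Then
$$w(B\oplus B')=w(B)w(B')I(B,B'),\qquad\sum_{\text{pieces }\pi,\ |\pi|=r}w(\pi)g(\pi)=t\,k(r-1)\,\mathsf E_{1,r}[g].\tag{3.1}$$
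Given its pattern, a chain with weight $w$ is dominated. So is any block of consecutive pieces, given the pattern and all the other pieces.

Let $c$ be the row vertex just after the base of $B$. Let $e^+_r(B)$ be the probability that the walk from $c$ to $c+r-1$ avoids $B$. Put $e_0^+=1$ and $e^+_\infty(B)=h^+(B)=h_B(c)$. Define $e_r^-$ and $h^-$ symmetrically at the left end. Monotonicity in the endpoints gives
$$e_r^\pm(B)\downarrow h^\pm(B)\quad\text{as }r\uparrow\infty,\qquad G_B(a',c)\le G(a',c)\,h^+(B)\quad\text{for $a'$ left of the base}.\tag{3.2}$$
For the second statement, note that $I(\gamma,B)$ is increasing on paths $\gamma$ from $a'$ to $c$, and let $a'\to-\infty$.

Expanding $(1+t)^{N_n}$ and stopping $\gamma$ at the last marked contact gives
$$Z_n(\beta)=\sum_{|B|\le n}w(B)h^+(B),\qquad t=e^\beta-1.\tag{3.3}$$
We use three generating functions:
$$X(t,n)=\sum_Bw(B)e^{-|B|/n},\qquad Y(t,n)=\sum_Bw(B)h^+(B)e^{-|B|/n},$$
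$$V(t,n)=\sum_{x\geq0}d_xe^{-x/n},\qquad\text{where }d_x=\sum_{|B|=x}w(B)h^-(B)h^+(B).$$

The total weight of chains with $j$ pieces is finite, submultiplicative in $j$, and at least $(t/4)^j$. Define $t_c\in(0,4]$ as the value of $t$ at which its $j$th root tends to one. Put $\beta_c=\log(1+t_c)$, and write $w_c$ for $w$ at $t_c$. Submultiplicativity and $|B|\ge\#B$ give
$$X(t_c,\infty)=\infty,\qquad X(t_c,n)<\infty\ \ (n<\infty),\qquad X(t,\infty)<\infty\ \ (t<t_c).$$

### 3.2. The basic inequality

**Lemma 3.1.** *For every chain $L$, with $B$ summed over any fixed pattern,*
$$\sum_Bw(L\oplus B)h^+(L\oplus B)\ge w(L)h^+(L)\sum_Bw(B)h^+(B).\tag{3.4}$$
*If $t\in[t_c,2t_c]$, $n,s\geq1$ and $Y(t,n)<\infty$, then*
$$\sum_{x\le s}e^{-x/n}d_x\lesssim\frac{s}{\ell(s\wedge n)}.\tag{3.5}$$
*In particular, for $t\le t_c$,*
$$\sum_{x\le s}d_x\lesssim\frac s{\ell(s)},\qquad V(t,n)\lesssim\frac n{\ell(n)}.\tag{3.6}$$

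*Proof.* Let $L$ end at $0$. Apply Proposition 2.2 under $\mathsf P_{1,b}$ to $I(\gamma,L)$ and to the event that $\gamma$ uses the row edge following each piece of the pattern. Letting $b\to\infty$ gives (3.4).

For a fixed chain $T$, consider its decompositions $T=L\oplus\pi\oplus B$ with $\pi$ a piece and $|\pi\oplus B|\le2s$. The lengths of these pieces $\pi$ add up to at most $2s$. Sum over $T$ with the weights defining $Y$, apply (3.4), and divide by $Y(t,n)$. This gives
$$\sum_{|\pi\oplus B|\le2s}|\pi|\,e^{-|\pi\oplus B|/n}\,w(\pi\oplus B)h^+(\pi\oplus B)\le2s.$$

Fix $B$ of length $x$. Let $\pi$ have base $[a,b]$ and length $r$, and put $c=b+x+1$. By (2.2) and (3.2),
$$\sum_{|\pi|=r}w(\pi\oplus B)h^+(\pi\oplus B)=\frac t4w(B)\big[G_B(a,b)h_B(c)-G_B(a,c)h_B(b)\big]\ge t\,w(B)h^-(B)h^+(B)\big[k(r-1)-k(r+x)\big].$$
For large $x$ and $r\le x$, the last bracket is $\gtrsim r^{-2}$. Summing over $r\le x\wedge n$ gives
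$$\sum_{x\le s}e^{-x/n}d_x\,\ell(x\wedge n)\lesssim s,$$
since bounded values of $x$ contribute $O(1)$. Dyadic summation yields (3.5). For (3.6), take $t=t_c$ and let $n\to\infty$. ∎

By (3.4), the sequence $\sum_{|B|=x}w(B)h^+(B)$ is supermultiplicative. Hence $f(\beta)$ exists, and
$$f(\beta)<1/n\ \Longrightarrow\ Y(t,n)<\infty\ \Longrightarrow\ f(\beta)\le1/n.\tag{3.7}$$

### 3.3. Escape probabilities

For $t\in[t_c/2,t_c]$, $1\le n<\infty$ and $q\in\{0,1,\dots,\infty\}$, let $\nu=\nu_{t,n,q}$ be the probability measure on chains given by
$$\nu(L)\propto w(L)\,e^{-|L|/n}\,e_q^-(L).$$
We write $\nu[\cdot]$ for its mean. All estimates below are uniform in $t,n,q$. In proofs we may assume $q<\infty$, because $\nu_{t,n,q}\to\nu_{t,n,\infty}$ in total variation.

For $q<\infty$, we can sample $L$ by first sampling $\hat L=\pi_0\oplus L$ with weight $w(\hat L)e^{-|L|/n}$. Here the *seed* $\pi_0$ is a piece of length $q$, absent if $q=0$. Then
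$$\nu(\hat L\oplus B)=\nu(\hat L)\,w(B)e^{-|B|/n}I(\hat L,B),\qquad\nu[I(\hat L,B)]\ge h^-(B).\tag{3.8}$$
The inequality follows from (3.2), since $\hat L$ is dominated given its pattern.

A *suffix* of $L$ is a block of final pieces. Let $L^{[s]}$ be the longest suffix of length at most $s$. Let $L^{\langle s\rangle}$ be the shortest suffix of length at least $s$, or $L$ if there is none. Define
$$E_s=\nu[h^+(L^{\langle s\rangle})]\ \le\ E_s^*=\nu[h^+(L^{[s]})].$$
Both decrease in $s$. Note that $E_\infty=Y/X$ for $q=0$, and $E_\infty=V/Y$ for $q=\infty$.

Under $\nu\otimes\nu'$, the chain $L$ has law $\nu$, and $R$ is the mirror image of an independent sample of $\nu'$. Primes indicate quantities belonging to $\nu'$.

**Lemma 3.2.** *Let $\lambda\ge\lambda_0$, with $\lambda_0$ large enough.*

1. *If $L$ ends at $a-1$ and $A\cup\{b\}$ is disjoint from $Q(a,\lambda^3s)$, then $\nu[G_{L\cup A}(a,b)]\le(1+C/\lambda)E_s^*\,G_A(a,b)$.*
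2. *If $L$ ends at $0$, $R$ starts at $r+1$, and $s=r/(4\lambda^3)$, then $\nu\otimes\nu'[G_{L\cup R}(1,r)]\le(1+C/\lambda)E_s^*E_s'^*\,G(1,r)$.*

*Proof.* We may assume $s\ge1$. For (1), replace $L$ by $L^{[s]}$, which increases the Green's function. Given the pattern and the other pieces, $L^{[s]}$ is dominated, and the Green's function is decreasing in it. By (2.5) and Lemma 2.1(1), restricting to $L^{[s]}\subset Q(a,\lambda s)$ costs a factor $1+C/\lambda^2$. Now apply Lemma 2.1(3).

For (2), restrict $R^{[s]}$ to $Q(r,\lambda s)$ in the same way. Apply (1) with $A=R^{[s]}$, and then Lemma 2.1(3) at the endpoint $r$. ∎

Let $J(x,r)$ be the mean of $h^+(B)-h^+(\pi\oplus B)$ on the event that $L$ has a suffix $\pi\oplus B$ with $\pi$ a piece, $|\pi|=r$ and $|B|=x$. By telescoping,
$$E_s=1-\sum_{x<s}\sum_{r\geq 1}J(x,r),\qquad E_s^*=1-\sum_{x+r\le s}J(x,r).$$
As before, $[a,b]$ is the base of $\pi$ and $c=b+x+1$. With $\hat L$ ending at $a-1$, (3.8) gives
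$$J(x,r)=e^{-(x+r)/n}\sum_{|B|=x}w(B)\;\nu\Big[I(\hat L,B)\sum_{|\pi|=r}w(\pi)I(\pi,\hat L\cup B)\big(h_B(c)-h_{B\cup\pi}(c)\big)\Big].\tag{3.9}$$

**Lemma 3.3.** *We have $J(x,r)\le t\,k(x+r)\,e^{-x/n}d_x\,\xi(x,r)$, where $\xi\le1$ and, for every $\lambda\geq\lambda_0$,*
$$\xi(x,r)\le(1+C/\lambda)E^*_{r/\lambda^4}+C\lambda^{-2}\sum_{i\ge1}4^{-i}E^*_{2^{-i}r/\lambda^4}.$$

*Proof.* In (3.9), discard the seed and the factor $I(\hat L,B)$. The function $I(\pi,L\cup B)/I(\pi,B)$ is decreasing in $\pi$, while $h_B(c)-h_{B\cup\pi}(c)$ is increasing. By Proposition 2.2 for $\mathsf P^B_{a,b}$ and by (2.2), the sum over $\pi$ is at most
$$\frac t4\,G_B(a,c)\,h_B(b)\,\frac{G_{L\cup B}(a,b)}{G_B(a,b)}.$$
By (3.2), the bound on $J$ follows if we define $\xi$ as the mean of the last ratio. Here $L$ has law $\nu$, and $B$ is sampled with weight $wh^-h^+$ among chains of length $x$.

This $B$ is dominated given its pattern. By Lemma 2.1(2), the set $B\cup\{b\}$ meets $Q(a,\rho)$ with probability $\lesssim\rho^2/r^2$. Let $i\ge0$ be the first index for which it misses $Q(a,2^{-i}r/\lambda)$, and apply Lemma 3.2(1). ∎

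**Proposition 3.4.** *For $s,r\ge1$,*
$$E_s^*=E_s\,e^{O(1/\ell(s))},\qquad E_{2s}=E_s\,e^{O(e^{-s/n}/\ell(s))},\qquad\nu[e_r^+]=E_r\,e^{O(\ell(r)^{-1/2})}.\tag{3.10}$$
*Consequently $E_\infty=E_ne^{O(1/\ell(n))}\gtrsim\ell(n)^{-C}$, and for $1\le\rho,s\le\infty$,*
$$E_\rho\lesssim\big(1+\ell(s\wedge n)/\ell(\rho)\big)^CE_s.\tag{3.11}$$

*Proof.* By (3.8), $e^{-x/n}d_x\le E_x$ for $x\geq 1$. In particular, $E_s$ is bounded below uniformly in $\nu$ for each fixed $s$. Together with (3.6), this also gives
$$\Delta_s:=\frac1s\sum_{s\le x<2s}e^{-x/n}d_x\lesssim\min\big(E_s,\ e^{-s/n}/\ell(s)\big).$$

First use Lemma 3.3 with $\xi\le1$. It shows that $E_s-E_{2s}$ and $E_s^*-E_s$ are $O(1/\ell(s))$. Since $\ell(s)/\ell(\rho)\lesssim\ell(s/\rho)$, we get
$$E_\rho^*\le E_s+C\ell(s/\rho)^2/\ell(s)\qquad\text{for all }\rho>0.$$
Insert this in Lemma 3.3 with $\lambda=\lambda_0$ and sum over $r$. We obtain
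$$E_s-E_{2s}\lesssim\Delta_s\big(E_s+1/\ell(s)\big)\lesssim E_s/\ell(s).$$
Hence $E_\rho\lesssim\ell(s/\rho)^CE_s$.

Now let $\chi_s=\sup_{\rho\le s}E_\rho^*/E_\rho$. Lemma 3.3 gives $\xi(x,r)\lesssim\chi_s\ell(s/r)^CE_s$, and therefore
$$E_s^*-E_s=\sum_{x<s<x+r}J(x,r)\lesssim\chi_sE_s/\ell(s).$$
It follows that $\chi_s$ is uniformly bounded. This proves the first estimate in (3.10). It also gives $E_s-E_{2s}\lesssim\Delta_sE_s$, which proves the second estimate and the stated consequences.

For the third estimate, take $\lambda=\max(\lambda_0,\ell(r))$. Lemma 3.2(1) gives $\nu[e_r^+]\le(1+C/\lambda)E^*_{r/(4\lambda^3)}$.

In the other direction, (2.4) and (3.2) bound $e_r^+(L)$ below by $h^+(L^{\langle\lambda r\rangle})$ times the probability that the walk avoids the rest of $L$. That rest is conditionally dominated, and its gap to the walk is at least $\lambda r$. By (2.3), $\nu[e_r^+]\ge(1-C/\lambda^2)E_{\lambda r}$. The first two estimates finish the proof. ∎

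### 3.4. Short chains and large pieces

Call $(t,n)$ and $\nu_{t,n,q}$ *admissible* if, in addition, $t_c-t\le\ell(n)^4/n$. Write $u=1/n$.

**Lemma 3.5.** *For admissible $\nu$ and $s\ge1$, we have $Y(t,n)\gtrsim n\ell(n)^{-C}$ and*
$$\nu[\theta(s,|L|)]\lesssim\ell(n)^Cs/n.$$

*Proof.* Differentiating $X$ in $u$ singles out a piece, with its length as a factor. Differentiating in $t$ singles out a cut between pieces. Discarding interactions gives
$$0\le\partial_u(1/X)\lesssim\ell(n),\qquad0\le-t\,\partial_t(1/X)\le1.\tag{3.12}$$
Since $X(t_c,\infty)=\infty$, we get $X(t,n)\gtrsim n/\ell(n)^4$.

By Proposition 3.4, the functions $X,Y,V$ agree up to factors $\ell(n)^C$. This proves the bound on $Y$. With (3.6), it also gives, for $s\le n$,
$$\nu[|L|\le s]\lesssim X(t_c,s)/Y(t,n)\lesssim\ell(n)^Cs/n.$$
Sum over dyadic scales. ∎

Let $r_i$ be the lengths of the pieces of $L$, and let $x_i$ be the total length of the pieces after the $i$th one. Set
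$$\Theta_s(L)=\sum_{i:\,x_i\le s}\theta(r_i,s).$$
For a mirrored chain, distances are measured from its left end.

We will repeatedly estimate interactions as follows. Condition on the patterns, and bound $1-I$ by a sum over pairs of pieces. Then use domination and (2.3) for each pair. For example, for independent chains $L,R$ and $g\geq1$, the pairs of pieces with gap at least $g$ contribute at most
$$C\sum_{\sigma\in\{g,2g,4g,\dots\}}\Theta_\sigma(L)\,\Theta_\sigma(R).\tag{3.13}$$
This method remains valid after reweighting either chain by $e_r^\pm$, because these factors are decreasing.

**Lemma 3.6.** *Let $s\ge1$, $m=s\wedge n$ and $1\le r\le\infty$. Then*
$$\nu[\Theta_s]\lesssim\frac m{s^2}E_m\,Y(t_c,m),\qquad\nu[e_r^+\Theta_s]\lesssim\theta(n,s)\Big(1+\frac{\ell(m)}{\ell(r)}\Big)^C\frac{E_m}{\ell(m)}.$$

*Proof.* Allow also $r=0$. To count pieces of length $\rho$, write $L=L'\oplus\pi\oplus B$ with $|\pi|=\rho$ and $|B|\le s$. We have $e_r^+(L)\le e_r^+(B)$ and $w(B)e^{-|B|/n}\lesssim w_c(B)e^{-|B|/m}$.

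Let $\nu'=\nu_{t_c,m,r}$, with normalizing constant $Z'$. By (3.8), Lemma 3.2(2) and Proposition 3.4,
$$\nu[e_r^+\Theta_s]\lesssim Z'\sum_{\rho\geq 1}\theta(\rho,s)e^{-\rho/n}\rho^{-2}E_\rho E'_\rho\lesssim\frac m{s^2}E_m\,Z'E'_\infty .$$
Reflection gives $Z'E'_\infty=Y(t_c,m)\,\nu_{t_c,m,\infty}[e_r^+]$. For $r=0$ this is the first claim. For $r\ge1$, Proposition 3.4 bounds this quantity by $C(1+\ell(m)/\ell(r))^CV(t_c,m)$. Apply (3.6). ∎

## 4. The exponent $1/3$

We now prove two asymptotic relations between escape probabilities and the function $V$, and solve them. Both use
$$\Gamma(s)=\frac{t_c}\pi\sum_{x\ge1}\frac{d_x}xe^{-x/s}=\frac{t_c}\pi\sum_{1\le x<s}\frac{d_x}x+O(1/\ell(s)).$$
Here $d_x$ is evaluated at $t_c$, and the second equality follows from (3.6).

### 4.1. Decay of the escape probability

**Proposition 4.1.** *For admissible $\nu$ and $1\le s\le s'\le n$,*
$$E_{s'}=E_s\exp\big(\Gamma(s)-\Gamma(s')+O(\ell(s)^{-1/6})\big).$$

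*Proof.* Let $K$ be a large constant. We will show that, for large $s\le n/\ell(n)^K$,
$$E_s-E_{2s}=E_s\Big(\frac t\pi\sum_{s\le x<2s}\frac{d_x}x+O(\ell(s)^{-7/6})\Big).\tag{4.1}$$
This suffices. Indeed, $\#B\le|B|$ and admissibility allow us to replace $t$ by $t_c$ in (4.1). The errors are summable over dyadic scales. Between $n/\ell(n)^K$ and $n$, both $\log E$ and $\Gamma$ change by $O(\log\ell(n)/\ell(n))$.

Write $\ell=\ell(s)$ and $\lambda=\ell^{1/6}$, and let $s\le x<2s$.

*Upper bound.* For $s/\lambda\le r\le\lambda s$, Lemma 3.3 and Proposition 3.4 give $\xi(x,r)\le(1+C/\lambda)E_s$. Moreover,
$$\sum_{s/\lambda\le r\le\lambda s}k(x+r)=\frac{1+O(1/\lambda)}{\pi x}.\tag{4.2}$$
The other values of $r$ contribute $O(E_s/(\lambda s))$ to $\sum_rk(x+r)\xi(x,r)$, by (3.11). Together with (3.6), this proves the upper bound in (4.1).

*Lower bound.* Keep only $s/\lambda\le r\le\lambda s$, and put $A=\hat L\cup B$. The sum over $\pi$ in (3.9) equals $\frac t4G_A(a,b)h^+(B)\,p$, where
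$$p=\mathsf E^A_{a,b}\big[1-h_{B\cup\pi}(c)/h_B(c)\big].$$
Thus $p$ is the probability that $\pi$ is hit by the walk from $c$ to $\infty$ conditioned to avoid $B$.

Let $\delta=\lfloor s/\lambda^2\rfloor$, and move the endpoints to $a_0=a+\delta$, $b_0=b-\delta$ and $c_0=c+\delta$. If $G_A(a,b)h^+(B)>0$, then $A$ misses the row in $[a,b]$ and $B$ misses it in $[c,\infty)$, so the new laws are defined. By Proposition 2.2, the move can only decrease $p$.

Without the two avoidance conditions, (2.3) gives the hitting probability as $k(c_0-a_0)/k(b_0-a_0)$. This is at least $(1-C/\lambda)k(x+r)/k(r-1)$. Conditioning lowers a probability by at most the probability that the condition fails. Bound $G_A(a,b)$ below using (2.4) and (3.2). Altogether,
$$J(x,r)\ge t\,e^{-(x+r)/n}\sum_{|B|=x}w(B)h^-(B)h^+(B)\;\nu\Big[e_r^+(L)\big((1-C/\lambda)k(x+r)-k(r-1)\,\mathrm{Err}\big)\Big].\tag{4.3}$$
Here $\mathrm{Err}$ is the sum of $1-I(\hat L,B)$ and the probabilities of three events:

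* the walk from $a$ to $b$ hits the seed;
* the walk from $a_0$ to $b_0$ hits $\hat L\cup B$;
* the walk from $c_0$ to $\infty$ hits $B$.

Under the weights in (4.3), $\hat L$ and $B$ are independent. We use the method of (3.13), treating $L$ as a single block in its interaction with $B$. Given the patterns, the mean of $\mathrm{Err}$ is at most a constant times
$$\lambda^4\Theta_{2s}(B)+\theta(r,|L|)+\sum_{\sigma\in\{\delta,2\delta,4\delta,\dots\}}\theta(r,\sigma)\Theta_\sigma(L).$$

For the first term, Lemma 3.6 applied to $\nu_{t_c,2s,\infty}$ gives
$$\sum_{s\le|B|<2s}w(B)h^-(B)h^+(B)\,\Theta_{2s}(B)\lesssim V(t_c,2s)/\ell\lesssim s/\ell^2.$$
By Lemma 3.5, the second term has $\nu$-mean $O(E_s/\ell)$ if $K$ is large. By Lemma 3.6, the third term times $e_r^+(L)$ has $\nu$-mean $O(E_s\log\lambda/\ell)$.

Since $\sum_{r\ge s/\lambda}k(r-1)\lesssim\lambda/s$, the total contribution of $\mathrm{Err}$ over all $x$ and $r$ is $O(E_s\lambda^5/\ell^2)=O(E_s\ell^{-7/6})$. In the main term, use (4.2) and $\nu[e_r^+]=E_s(1+O(\ell^{-1/2}))$. This proves (4.1). ∎

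### 4.2. The weight of a long piece

Now let $t=t_c$, $q\in\{0,\infty\}$ and $v=\log n$. Place $L$ and $R$ on the two sides of $[1,r]$, and write $T=L\oplus\pi\oplus R$. Define
$$S_r=\nu\otimes\nu\Big[I(L,R)\,\mathsf E_{1,r}\big[I(\pi,L\cup R)\,\Phi\big]\Big],$$
where $\Phi=1$ if $q=0$, and $\Phi=h^-(T)h^+(T)/\big(h^-(L)h^+(R)\big)$ if $q=\infty$. Writing $|T|$ as the sum of the lengths of its pieces gives
$$\sum_{r\ge1}t_c\,r\,k(r-1)e^{-r/n}S_r=\begin{cases}\partial_u(1/X),&q=0,\\ E_\infty^2\,\partial_u(1/V),&q=\infty.\end{cases}\tag{4.4}$$

**Lemma 4.2.** *We have $S_r\lesssim E_r^2$ for all $r$. There are $\eta\in(0,1/3)$ and $K<\infty$ such that*
$$S_r=E_r^2\big(1+O(v^{-1/3})\big)\qquad\text{for }\exp(v^{1-\eta})\le r\le n/v^{K+1}.$$

*Proof.* Both upper bounds follow from $\Phi\le1$, Lemma 3.2(2) and Proposition 3.4.

For the lower bound, let $c_-$ and $c_+$ be the row vertices just outside the base of $T$. By (2.4),
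$$\Phi\ge h_R(c_-)\,h_\pi(c_-)\,h_L(c_+)\,h_\pi(c_+).$$
Applying Proposition 2.2 to $\pi$ then gives
$$S_r\ge\nu\otimes\nu\Big[e_r^+(L)e_r^-(R)\cdot I(L,R)\,h_R(c_-)\,h_L(c_+)\,\mathsf E_{1,r}[h_\pi(c_-)]\,\mathsf E_{1,r}[h_\pi(c_+)]\Big].$$

Let $n'=n/v^K$. For large $K$, Lemma 3.5 shows that the event $\min(|L|,|R|)\le n'$ has probability $O(E_r^2/v)$.

Outside this event, reweight by $e_r^+(L)e_r^-(R)$ and condition on the patterns. The product of the remaining five factors then has mean at least $1$ minus a constant times
$$\sum_{\sigma\in\{r,2r,4r,\dots\}}\Theta_\sigma(L)\Theta_\sigma(R)+\sum_{\sigma\in\{n',2n',4n',\dots\}}\big(\Theta_\sigma(L)+\Theta_\sigma(R)\big)+\theta(r,n').$$
For $\sigma\ge r$, Lemma 3.6 gives $\nu[e_r^+\Theta_\sigma]\lesssim\theta(n,\sigma)\,v^{C\eta-1}E_r$. The total error is therefore $O(E_r^2v^{C\eta-1})$, with an exponent $C$ independent of $\eta$. Choose $\eta$ small and use (3.10) for $\nu[e_r^+]$. ∎

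### 4.3. Solving the two relations

**Proposition 4.3.** *As $s\to\infty$, the quantity $(\log s)^{1/3}e^{-\Gamma(s)}$ has a limit in $(0,\infty)$.*

*Proof.* Put $\varphi(v)=e^{-2\Gamma(e^v)}$ and $M(v)=\int_0^v\varphi$. With $n=e^v$, the definition of $\Gamma$ and (3.6) give
$$0\le-\frac{\varphi'(v)}{\varphi(v)}=\frac{2t_c}\pi\,\frac{V(t_c,n)-1}n\lesssim\frac1v.\tag{4.5}$$
Insert Proposition 4.1 and Lemma 4.2 in (4.4) with $q=\infty$. For large $v$ we get
$$\partial_u(1/V)=\frac{t_c}{\pi\varphi(v)}\Big[\big(M(v)-M(v^{1-\eta})\big)\big(1+O(v^{-1/9})\big)+\mathrm{Rem}\Big],\qquad0\le\mathrm{Rem}\lesssim M(v^{1-\eta}).\tag{4.6}$$
The terms with $r>n/v^{K+1}$ contribute $O(\varphi(v)\log v)$ to the bracket. They are absorbed in the error, since $M(v)-M(v/2)\ge v\varphi(v)/2$.

We first show that $M(v^{1-\eta})$ is negligible. Fix a large number $P$, and take $v_0$ large in terms of $P$. Put $\psi=M-M(v_0)$ and $\varphi_0=\varphi(2v_0)$. For $v\in[2v_0,Pv_0]$, integrating (4.6) over $u\in[1/(2n),1/n]$ gives $1/V\gtrsim\psi/(n\varphi)$. So, by (4.5),
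$$-\varphi'/\varphi\le C_1\psi'/\psi\qquad\text{on }[2v_0,Pv_0],$$
where $C_1$ does not depend on $P$.

Thus $\psi'\psi^{C_1}$ is nondecreasing on this interval. Since $\psi(2v_0)\ge v_0\varphi_0$, integration gives $\psi(v)\gtrsim v_0\varphi_0(v/v_0)^\zeta$, with $\zeta=1/(C_1+1)$. Now $(1/\varphi)'\le C_1/\psi$ yields $\varphi_0/\varphi(Pv_0)\lesssim P^{1-\zeta}$.

For $P$ large enough, $v\varphi(v)$ therefore at least doubles between $2v_0$ and $Pv_0$. Iterating, and using (4.5) between these points, we find $\zeta'>0$ such that
$$M(v')\lesssim(v'/v)^{\zeta'}v\varphi(v)\le(v'/v)^{\zeta'}M(v),\qquad1\le v'\le v.$$

Hence (4.6) becomes $\partial_u(1/V)=(t_c/\pi)(M/\varphi)(1+O(v^{-\eta'}))$ for some $\eta'\in(0,1)$. The logarithmic derivative of $M/\varphi$ is $O(1/v)$. Also $V(t_c,n)\to\infty$, by Lemma 3.5 and Proposition 3.4. Integrating from $u=0$ gives
$$\frac1{V(t_c,n)}=\frac{t_c}{\pi n}\,\frac{M(v)}{\varphi(v)}\big(1+O(v^{-\eta'})\big).$$
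Since $M'/M\le1/v$, substitution in (4.5) gives
$$-\varphi'/\varphi=2M'/M+O(v^{-1-\eta'}).$$
So $\varphi M^2=(M^3)'/3$ has a positive finite limit. It follows that $M(v)\sim\mathrm{const}\cdot v^{1/3}$ and $\varphi(v)\sim\mathrm{const}\cdot v^{-2/3}$. ∎

For admissible $\nu$, we now have $E_s\asymp\ell(s\wedge n)^{-1/3}$. By (3.6), it follows that $Y(t_c,m)\lesssim m\,\ell(m)^{-2/3}$. The first bound of Lemma 3.6 becomes
$$\nu[\Theta_s]\lesssim1/\ell(s)\qquad\text{for all }s\ge1.\tag{4.7}$$

## 5. Critical behavior

To obtain convergent amplitudes, we first show that admissible chains have a unique local limit. The main results then follow from the asymptotics of the generating functions.

### 5.1. The half-infinite critical chain

Place $L$ so that it ends at $0$, and let $L^j$ consist of its last $j$ pieces.

**Proposition 5.1.** *There is a probability measure $\nu_*$ on left-infinite sequences of pieces such that, for every $j$, the law of $L^j$ under admissible $\nu$ converges to its law under $\nu_*$ as $n\to\infty$. Moreover, for adjacent $L$ and $R$,*
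$$\nu\otimes\nu[I(L,R)]\longrightarrow I_*:=\nu_*\otimes\nu_*[I(L,R)]>0.$$

*Proof.* **Subsequential limits.** By (3.8), the law of $L^j$ on $\{\#L\ge j\}$ is bounded by the summable weights $w_c$. By Lemma 3.5, $\nu[\#L<j]\to0$. So subsequential limits exist, and in studying them we may take $q<\infty$.

Call a finite measure $\mu$ on left-infinite sequences *invariant* if it has the following property. For every finite chain $B$, the restriction of $\mu$ to sequences ending with $B$ is the image of $w_c(B)I(L,B)\mu(dL)$ under $L\mapsto L\oplus B$.

By domination and Lemma 2.1(2), replacing $I(\hat L,B)$ by $I(L^j,B)$ causes a mean error of at most $C_B/j^2+o(1)$. Passing to the limit in (3.8) shows that every subsequential limit $\mu$ is invariant. The same estimate for single vertices gives
$$\mu\big[L\setminus L^j\text{ meets the row in }[1,\infty)\big]\lesssim1/j.\tag{5.1}$$
If $L$ and $R$ are separated by a gap $g\ge0$, then (3.13) and (4.7) give
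$$\nu\otimes\nu'\big[1-I(L\setminus L^j,R)\big]\lesssim1/\ell(j+g).\tag{5.2}$$
This also holds for any pair of subsequential limits, by applying it to finite parts and using monotone convergence.

**Positivity.** Let $\mu_1,\mu_2$ be nonzero invariant measures, each bounded above by some subsequential limit. Let $\bar\mu$ be the mirror image of a subsequential limit. Put $\phi_i(R)=\int I(L,R)\mu_i(dL)\le1$. We claim that
$$\int\phi_1\phi_2\,d\bar\mu>0.\tag{5.3}$$

Let $\Omega$ be the set of sequences that avoid the row to the right of their base. By planarity, $L\setminus L^j$ avoids the base of $L^j$. By (5.1), it therefore belongs to $\Omega$ on a set of positive $\mu_i$-measure when $j$ is large. Invariance gives $\mu_i(\Omega)>0$. The mirror statement holds for $\bar\mu$.

Sample $L_1,L_2,R'$ from $\mu_1\otimes\mu_2\otimes\bar\mu$, with $R'$ starting at $g+1$. By (5.2), for large $g$ there is a set of positive measure on which $L_1$, $L_2$ and the mirror image of $R'$ belong to $\Omega$, and $I(L_1,R')I(L_2,R')>0$.

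Let $F$ be the chain of $g$ one-vertex pieces that fills the gap. On this set, $I(F,R')$ and both $I(L_i,F\oplus R')$ are positive. Invariance of $\bar\mu$ now proves (5.3).

**Uniqueness.** Suppose two subsequential limits differ. The positive and negative parts $\mu_1,\mu_2$ of their difference are nonzero and mutually singular. They are invariant, because the Jordan decomposition commutes with multiplication by a nonnegative function.

Write $[B]$ for the set of sequences ending with $B$. Singularity implies that $\sum_{\#B=j}\min(\mu_1[B],\mu_2[B])\to0$ as $j\to\infty$. On the other hand, $\mu_i[B]=w_c(B)\phi_i(B)$, so this sum is at least
$$\sum_{\#B=j}w_c(B)\phi_1(B)\phi_2(B)\ge\int\phi_1\phi_2\,d\bar\mu>0.$$
Here we used that $R$ begins with $B$ with probability at most $w_c(B)$, and that $\phi_i(R)\le\phi_i(B)$ in that case. This contradiction proves uniqueness.

The convergence to $I_*$ follows from (5.2), and $I_*>0$ follows from (5.3). ∎

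### 5.2. Asymptotics of the generating functions

**Proposition 5.2.** *There are $\alpha,c_0>0$ such that, with $\varepsilon_n=c_0(\log n)^{1/3}/n$,*
$$X(t,n)\sim\frac1{I_*\,(1-t/t_c+\varepsilon_n)},\qquad Y(t,n)\sim\frac{\alpha\,X(t,n)}{(\log n)^{1/3}},\qquad V(t,n)\sim\frac{\alpha^2X(t,n)}{(\log n)^{2/3}},$$
*uniformly over admissible $(t,n)$ as $n\to\infty$.*

*Proof.* By Proposition 5.1, $E_{s_0}$ converges as $n\to\infty$ for each fixed $s_0$. By Propositions 4.1 and 4.3, the logarithm of $(\log s)^{1/3}E_s$ has oscillation on $[s_0,n]$ tending to zero as $s_0\to\infty$, uniformly in $\nu$. Hence there is $\alpha>0$ such that $E_s\sim\alpha(\log s)^{-1/3}$ as $s\to\infty$, uniformly over admissible $\nu$ with $n\ge s$. This gives the ratios $Y/X$ and $V/Y$.

At $t=t_c$, Lemma 4.2 and (4.4) with $q=0$ give
$$\partial_u(1/X)\sim\frac{3\alpha^2t_c}\pi(\log n)^{1/3}.$$
A chain $B$ can be cut into two chains in $\#B+1$ ways. Therefore, with $\nu=\nu_{t,n,0}$,
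$$-t\,\partial_t(1/X)=\nu\otimes\nu[I(L,R)]-1/X\longrightarrow I_*.$$
Integrate first in $u$ from $0$, and then in $t$ from $t_c$. The claim follows with $c_0=3\alpha^2t_c/(\pi I_*)$. ∎

Taking $t=t_ce^{-z\varepsilon_n}$ with $z\geq0$ gives a limit theorem. If $B$ is sampled with the weights defining $X(t_c,n)$, or with those defining $V(t_c,n)$, then
$$\varepsilon_n\#B\ \text{ converges in law to an exponential variable of mean one.}\tag{5.4}$$

### 5.3. Proofs of the main results

Set $c_1=e^{\beta_c}/(t_cc_0)$ and $c_2=\alpha t_c/(I_*e^{\beta_c})$.

**Theorem 5.3.** *We have $f=0$ on $[0,\beta_c]$, and $f(\beta)\sim c_1(\beta-\beta_c)|\log(\beta-\beta_c)|^{-1/3}$ as $\beta\downarrow\beta_c$.*

*Proof.* The first claim follows from (3.7). For the second, fix $\delta\in(0,1)$ and let $n$ be large.

Let $t=t_ce^{(1-\delta)\varepsilon_n}$, and suppose that $X(t,n)=\infty$. The sequence $a_j=\sum_{\#B=j}w_c(B)e^{-|B|/n}$ is submultiplicative, so $a_j\ge e^{-(1-\delta)\varepsilon_nj}$ for every $j$. For each fixed $z>0$, it follows that
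$$\frac1{X(t_c,n)}\sum_{j\ge z/\varepsilon_n}a_j\ge(I_*+o(1))\,e^{-(1-\delta)z}.$$
For large $z$, this contradicts (5.4). Hence $Y(t,n)\le X(t,n)<\infty$, and $f\le1/n$ at this value of $t$.

Next let $t=t_ce^{\varepsilon_n}$. By (5.4) and Fatou's lemma, $V(t,n)/V(t_c,n)\to\infty$. Suppose that $f<(1-\delta)/n$ at this value of $t$. Then $Y(t,n/(1-\delta))<\infty$, and (3.5) gives
$$V(t,n)\le C_\delta\,n/\ell(n).$$
Since $V(t_c,n)\asymp n/\ell(n)$ by Proposition 5.2, this is a contradiction. Hence $f\ge(1-\delta)/n$.

As $\delta$ is arbitrary, $f\sim1/n$ when $\log(t/t_c)=\varepsilon_n$. Finally, $\log(t/t_c)\sim e^{\beta_c}(\beta-\beta_c)/t_c$. ∎

**Theorem 5.4.** *For $\beta<\beta_c$ we have $\mathsf E[e^{\beta N}]<\infty$. As $\beta\uparrow\beta_c$,*
$$\mathsf E[e^{\beta N}]\sim c_2(\beta_c-\beta)^{-1}|\log(\beta_c-\beta)|^{-1/3}.$$

*Proof.* By (3.3), $\mathsf E[e^{\beta N}]=Y(t,\infty)\le X(t,\infty)<\infty$. Choose $n$ large with $t_c-t=\ell(n)^4/n$. Proposition 5.2 gives the asserted asymptotics for $Y(t,n)$.

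Together with (3.12), it also gives $X(t,n')\lesssim n/\ell(n)^4$ for all $n'\ge n$. Discarding interactions as in (3.12) gives $-\partial_u\log Y\lesssim X\,\ell(1/u)$. Integrating over $0<u<1/n$ yields
$$0\le\log\frac{Y(t,\infty)}{Y(t,n)}\lesssim\ell(n)^{-3}.\qquad∎$$

**Theorem 5.5.** *We have $Z_n(\beta_c)\sim c_1c_2n(\log n)^{-2/3}$. Under $\mathsf P_{n,\beta_c}$, the pair $\big(N_n(\log n)^{1/3}/(c_1n),\,\hat x_n/n\big)$ converges in law to $(U,U)$, with $U$ uniform on $[0,1]$. The part of $\gamma$ up to $\hat x_n$ has height $o(n)$ in probability.*

*Proof.* Give the point $(\varepsilon_n\#B,\,|B|/n)$ the mass $w_c(B)h^+(B)/Y(t_c,n)$. For $z\ge0$ and $z'>0$, the Laplace transform of this measure is
$$\frac{Y(t_ce^{-z\varepsilon_n},\,n/z')}{Y(t_c,n)}\longrightarrow\frac1{z+z'}.$$
The limit is the Laplace transform of the image of Lebesgue measure on $[0,\infty)$ under $x\mapsto(x,x)$. Apply the continuity theorem and restrict to $|B|\le n$. By (3.3), we obtain $Z_n(\beta_c)\sim Y(t_c,n)$, which is the first claim. We also obtain
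$$(\varepsilon_n\#B,\ |B|/n)\to(U,U)\quad\text{in law, under the weights }w_c(B)h^+(B)\mathbf 1\{|B|\le n\}.$$

Under the same weights, Lemma 3.6 for $\nu_{t_c,n,0}$ shows that $\Theta_n(B)$ has mean $O(1/\ell(n))$. By domination and Lemma 2.1(1), $B$ reaches height $\delta n$ with probability $O(\delta^{-2}/\ell(n))$, for each $\delta\in(0,1)$.

To sample this $B$, take $\gamma$ from $\mathsf P_{n,\beta_c}$. Mark each contact in $[1,n]$ independently with probability $t_ce^{-\beta_c}$, and stop at the last mark. Since $N_n\ge\#B\to\infty$ in probability, we have $\#B/N_n\to t_ce^{-\beta_c}$ in probability. This gives the limit of $N_n$.

Finally, given $\gamma$ with $N_n\geq1$, the last contact is marked with the fixed probability $t_ce^{-\beta_c}>0$. In that case $B$ is the part of $\gamma$ up to $\hat x_n$. Both $|B|/n-N_n(\log n)^{1/3}/(c_1n)$ and the height of $B$ divided by $n$ tend to zero in probability. The same therefore holds for the part of $\gamma$ up to $\hat x_n$. ∎
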